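\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clly}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\par\noindent\underline{\em Proof:}\ }%
{\par\nopagebreak\hfill Q.E.D.\par\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\title{\bf Morita equivalence of generalized fixed-point algebras\\
by means of integral operators.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\em\noindent\underline{Abstract:}
Two commuting free and proper actions of locally compact groups $G$ and $H$
on a space $M$, together with a unitary cocycle, give rise to two generalized
fixed-point algebras. B.~Abadie proved that these are strong-Morita
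equivalent. We give a short proof of her theorem in its full generality. Each
$f\in C_c(M)$ defines a family $T_f$ of integral operators from $L^2(H)$ to
$L^2(G)$, and the two algebras turn out to be the closed spans of the products
$T_fT_g^*$ and $T_f^*T_g$. This follows from one line of computation with
kernels and the Stone--Weierstrass theorem.\par}

\section*{Introduction.}

Suppose that $\lambda$ and $\sigma$ are commuting actions of locally compact
groups $G$ and $H$ on a locally compact Hausdorff space $M$, and that $u$ is a
unitary cocycle for them. The formula
\[(\gamma^{\sigma,u}_h\Phi)(x)=u(x,h)\sigma_h(\Phi(x))\]
makes $H$ act on $C_0(M)\times_\lambda G$, and in the same way $\lambda$ and
$u^*$ make $G$ act on $C_0(M)\times_\sigma H$. The main theorem of Abadie's
paper \cite[Theorem 2.11]{ab} says that, when $\lambda$ and $\sigma$ are free
and proper, the generalized fixed-point algebras (\cite{rfpa}) $D^{\sigma,u}$
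and $D^{\lambda,u^*}$ of these two actions are strong-Morita equivalent. She
used it to study quantum Heisenberg manifolds (\cite{rfhm}).

The proof in \cite{ab} follows Rieffel's treatment of Green's symmetric
imprimitivity theorem (\cite[Situation 10]{rfsit}). It puts two module actions
and two inner products on $C_c(M)$, checks their compatibility, constructs
approximate identities of a special form from small open covers, and proves
two operator inequalities. Later approaches to theorems of this kind keep much
of that apparatus. The linking-groupoid proof of Sims and Williams \cite{sw},
for untwisted second-countable groupoids, takes its algebraic identities and
its approximate identity from \cite{mrw}. The general theory of Buss and
Echterhoff \cite{be}, which extends \cite{hrw}, starts from the Green--Rieffel
module. One can also go through the double crossed products, an idea which we
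recall as Raeburn's; this calls for \cite[Corollary 1.7]{rfpa} and for
saturation, which \cite{ab} obtains from yet another approximate identity.

The proof below defines no module actions on $C_c(M)$ and constructs no
approximate identities. We exhibit a space $X$ of Hilbert space operators such
that $XX^*$ and $X^*X$ span dense subspaces of the two algebras. Positivity,
compatibility and boundedness then need no verification, since all the
operations are products of operators.

The ingredients have antecedents. Operators very close to our $T_f$ occur in
the last part of Abadie's proof, as the maps $\eta\mapsto\xi(f,\eta)$, where
they serve to prove the operator inequalities. Our observation is that they
can replace the rest of that proof as well. Equivalence bimodules made of
operators go back to ternary rings (\cite{ze}), and Exel \cite[Section 2]{ex}
and Meyer \cite{me} used them for the fixed-point algebra of a single action.
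Lemma \ref{dense} is a form of the density criterion for freeness in
\cite{el}; for $M=G$ it is a familiar step in the proof of the Stone--von
Neumann theorem.

Section 1 collects three elementary facts, none of which involves the cocycle.
Section 2 contains the proof of the theorem. In Section 3 we write the
operators down for quantum Heisenberg manifolds. No result of \cite{ab} is
used in the proof.

Groups carry left Haar measures $\mu_G$, $\mu_H$, and $\Delta$ is the modular
function of $G$. Crossed products are full unless marked with $r$. We write
$\cM(A)$ for the multiplier algebra of $A$, and $[S]$ for the norm-closed
linear span of a set $S$. We make no assumption of countability, unimodularity
or amenability.

\section{Proper actions and their crossed products.}

For a free and proper action we describe a faithful representation of the
crossed product and a convenient spanning set. We then give a criterion for
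strong-Morita equivalence.

\medskip\noindent\underline{\bf Assumptions and notation.}
Let $\lambda$ be a proper action of $G$ on $M$, written $\lambda_xm=xm$. Thus
$\{x:xK\cap K'\neq\emptyset\}$ is compact for all compact $K,K'\subset M$. If
the set $\{x:x^{-1}m\in K\}$ contains $x_0$, then it lies in
$x_0\{x:xK\cap K\neq\emptyset\}$. Hence
\begin{equation}\label{bound}
\sup_{m\in M}\mu_G\{x:x^{-1}m\in K\}<\infty\qquad\mbox{for compact }K.
\end{equation}
For real $\varphi\in C_c(M)$, the function
$N_\varphi(m)=\int_G\varphi(x^{-1}m)^2dx$ is continuous and $G$-invariant. A
{\em cut-off} for a compact set $K$ is a real $\chi\in C_c(M)$ with
$N_\chi\leq1$ on $M$ and $N_\chi=1$ on $K$. To get one, take $\varphi$ with
$N_\varphi\geq1$ on $K$ and put $\chi=\varphi\max(1,N_\varphi)^{-1/2}$.

Let $A=C_0(M)\times_\lambda G$ and $B=C_c(M\times G)$. Let $B_b$ consist of
the bounded continuous functions on $M\times G$ that vanish off $M\times L$
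for some compact $L\subset G$. It is a *-algebra under the usual operations
\begin{gather*}
(\Phi*\Psi)(m,x)=\int_G\Phi(m,y)\Psi(y^{-1}m,y^{-1}x)\,dy,\\
\Phi^*(m,x)=\Delta(x)^{-1}\overline{\Phi(x^{-1}m,x^{-1})},
\end{gather*}
and $B$ is an ideal in it. Convolution embeds $B_b$ in $\cM(A)$, with
$\|\Phi\|\leq\mu_G(L)\|\Phi\|_\infty$.

For $m\in M$, let $a\in C_0(M)$ act on $L^2(G)$ as multiplication by
$a(x^{-1}m)$, and let $G$ act by the right regular representation. The
integrated form $\pi_m$ of this covariant pair, extended to $\cM(A)$, is given
on $B_b$ by
\begin{equation}\label{pi}
(\pi_m(\Phi)\xi)(x)=\int_G\Delta(t)^{1/2}\,\Phi(x^{-1}m,t)\,\xi(xt)\,dt.
\end{equation}
Put $\pi=\bigoplus_{m\in M}\pi_m$, acting on $\cH_G=\bigoplus_{m\in M}L^2(G)$.

The next statement is standard, and \cite{ab} quotes it from \cite[6.1]{ph}
and \cite[7.7.5]{pd}. We include the usual cut-off argument for completeness.

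\begin{prop}\label{faith}
The representation $\pi$ is faithful on $\cM(A)$.
\end{prop}
\begin{pf}
For a representation $\rho$ of $C_0(M)$ on $\cH$, let $\Ind\rho$ be the
regular representation of $A$ on $L^2(G,\cH)$, in which $a\in C_0(M)$ acts by
$\rho(\lambda_{x^{-1}}a)$ at the point $x$, and $G$ acts by left translation.
If $\rho_0$ is faithful, then $\|\Ind\rho(F)\|\leq\|\Ind\rho_0(F)\|$ for all
$\rho$ and $F$ (\cite[7.7.5]{pd}). The unitary
$\xi(x)\mapsto\Delta(x)^{-1/2}\xi(x^{-1})$ carries $\pi$ to $\Ind\rho_0$,
where $\rho_0$ is the sum of all point evaluations.

Let $F\in B$, and let $\chi$ be a cut-off for the projection of $\supp F$ on
$M$. Given a non-degenerate covariant pair $(\rho,V)$, define
$J:\cH\to L^2(G,\cH)$ by $(J\xi)(x)=\rho(\chi)V_x^{-1}\xi$. Then
$J^*J=\rho(N_\chi)\leq1$, and $J$ intertwines $\rho\times V$ with $\Ind\rho$.
As $N_\chi F=F$, we get $(\rho\times V)(F)=J^*\Ind\rho(F)J$. So
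$\|F\|\leq\|\pi(F)\|$. Thus $\pi$ is faithful on $A$, and therefore on
$\cM(A)$.
\end{pf}

\noindent\underline{\bf Notation.} For $f,g\in C_c(M)$ set
\[\ip{f}{g}(m,x)=\Delta(x)^{-1/2}f(m)\,\overline{g(x^{-1}m)}.\]
This function lies in $B$ because the action is proper.

\begin{lemma}\label{dense}
If $\lambda$ is also free, then every $F\in B$ is a uniform limit of linear
combinations of functions $\ip{f}{g}$, all supported in one compact set.
\end{lemma}
\begin{pf}
Choose a relatively compact open set $U\subset M$ so large that the open set
\[W=\{(m,x):m\in U,\ x^{-1}m\in U\}\]
contains $\supp F$. By properness $W$ is relatively compact. The functions
$f(m)\overline{g(x^{-1}m)}$, with $f,g\in C_c(U)$, span a subspace of $C_c(W)$
which is closed under {\em pointwise} products and conjugation. They have no
common zero in $W$. They separate the points of $W$, because freeness makes
$(m,x)\mapsto(m,x^{-1}m)$ injective. By the Stone--Weierstrass theorem their
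span is dense in $C_0(W)$. Now approximate $\Delta^{1/2}F$, and multiply by
$\Delta^{-1/2}$, which is bounded on $W$.
\end{pf}

\begin{lemma}\label{crit}
Let $X$ be a linear space of bounded operators from one Hilbert space to
another. If $D=[XX^*]$ and $D'=[X^*X]$ are C*-algebras, then $Y=[XX^*X]$ is a
$D$-$D'$ equivalence bimodule.
\end{lemma}
\begin{pf}
We have $Y=[DX]=[XD']$. Therefore $DY\subset Y$ and $YD'\subset Y$, while
\[[YY^*]=[DXX^*D]=[D^3]=D,\qquad [Y^*Y]=[D'X^*XD']=D'.\]
So the inner products $ST^*$ and $S^*T$ on $Y$ take values in $D$ and $D'$ and
are full. The remaining axioms hold for any products of operators.
\end{pf}

\section{Equivalence of the fixed-point algebras.}

We first recall the definition of $D^{\sigma,u}$ and find a spanning set for
it. We then factor each element of that set as $T_fT_g^*$, and the theorem
follows by symmetry.

\medskip\noindent\underline{\bf Assumptions and notation.}
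From here on $\lambda$ and $\sigma$ are commuting free and proper actions of
$G$ and $H$ on $M$, and we write $\sigma_hm=hm$. The cocycle $u$ is a strictly
continuous map from $G\times H$ to the unitaries of $C_b(M)$. We write
$u_m(x,h)$ for the value of $u(x,h)$ at $m$. This is a continuous function of
$(m,x,h)$ of modulus one, and the cocycle conditions read
\begin{align}
u_m(xy,h)&=u_m(x,h)\,u_{x^{-1}m}(y,h),\label{c1}\\
u_m(x,hk)&=u_m(x,h)\,u_{h^{-1}m}(x,k).\label{c2}
\end{align}
For $\Phi\in B_b$ and $F\in B$ put
\[(\gamma_h\Phi)(m,x)=u_m(x,h)\Phi(h^{-1}m,x),\qquad
(PF)(m,x)=\int_H(\gamma_hF)(m,x)\,dh.\]
By (\ref{c1}) each $\gamma_h$ is a *-automorphism of $B_b$, and by (\ref{c2})
$\gamma_{hk}=\gamma_h\gamma_k$. These maps preserve $B$ and its $L^1$-norm, and
their extension to $A$ is the action $\gamma^{\sigma,u}$.

When $m$ stays in a compact set, the integral defining $PF$ runs over a fixed
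compact subset of $H$, so $PF$ is continuous. By (\ref{bound}), applied to
$\sigma$, we have $PF\in B_b$, and for each compact $Q\subset M\times G$ there
is a constant $C_Q$ such that
\begin{equation}\label{cont}
\|PF\|_{\cM(A)}\leq C_Q\|F\|_\infty\qquad\mbox{whenever }\supp F\subset Q.
\end{equation}
Left invariance of $\mu_H$ gives $\gamma_hPF=PF$. For $E,F\in B$ the
continuous map $h\mapsto E*\gamma_hF$ has compact support, since $\sigma$ is
proper, and by Fubini's theorem its integral is $E*PF$. These facts say that
$\gamma^{\sigma,u}$ is proper, relative to $B$, in the sense of
\cite[Definition 1.2]{rfpa}. Its generalized fixed-point algebra is by
definition
\[D^{\sigma,u}=[\,P(E^**F):E,F\in B\,]\subset\cM(A).\]

The hypotheses are unchanged if we interchange $(G,\lambda)$ with $(H,\sigma)$
and replace $u$ by $u'_m(h,x)=\overline{u_m(x,h)}$. A prime will mark the
objects built from these reversed data. Their fixed-point algebra is
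$D^{\lambda,u^*}$.

\begin{prop}\label{span}
$D^{\sigma,u}$ is a C*-algebra, and it equals
$[\,P\ip{f}{g}:f,g\in C_c(M)\,]$.
\end{prop}
\begin{pf}
If $\chi$ is a cut-off for $\supp f$ with respect to $\lambda$, then
$\ip{f}{\chi}*\ip{\chi}{g}=\ip{N_\chi f}{g}=\ip{f}{g}$. Hence
\[[\,P\ip{f}{g}:f,g\in C_c(M)\,]\subset D^{\sigma,u}\subset[P(B)],\]
and the outer spaces coincide by Lemma \ref{dense} and (\ref{cont}). Moreover
$P(B)$ is a *-algebra. Indeed $(PF)^*=P(F^*)$, and integrating the identity
$\gamma_hE*PF=\gamma_h(E*PF)$ pointwise over $H$ gives $PE*PF=P(E*PF)$, where
$E*PF\in B$.
\end{pf}

\noindent\underline{\bf Notation.} For $f\in C_c(M)$, $m\in M$ and
$\eta\in C_c(H)$ set
\[\kappa^m_f(x,h)=\overline{u_m(x,h)}\,f(x^{-1}h^{-1}m),\qquad
(T^m_f\eta)(x)=\int_H\kappa^m_f(x,h)\,\eta(h)\,dh.\]

\begin{prop}\label{fact}
The sum $T_f=\bigoplus_mT^m_f$ extends to a bounded operator from $\cH_H$ to
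$\cH_G$. For all $f,g\in C_c(M)$,
\[T_f^*=T'_{\bar f}\qquad\mbox{and}\qquad T_fT_g^*=\pi(P\ip{f}{g}).\]
\end{prop}
\begin{pf}
If either variable of $\kappa_f^m$ is confined to a compact set, then by
properness the kernel vanishes unless the other lies in a compact set. So, for
$\xi\in C_c(G)$ and $\eta\in C_c(H)$, all the integrands below are continuous
with compact support, and Fubini's theorem applies.

By (\ref{bound}), applied to both actions, $\int_H|\kappa_f^m(x,h)|\,dh$ and
$\int_G|\kappa_f^m(x,h)|\,dx$ are bounded by a constant $C$ depending only on
$f$. The Cauchy--Schwarz inequality for the measure $|\kappa^m_f|\,dx\,dh$
(Schur's test) gives
\[\int_G\int_H|\kappa^m_f(x,h)\,\xi(x)\,\eta(h)|\,dh\,dx
\leq C\|\xi\|_2\|\eta\|_2,\]
so $\|T_f\|\leq C$. The adjoint of $T_f^m$ has kernel
\[(h,x)\mapsto\overline{\kappa^m_f(x,h)}
=\overline{u'_m(h,x)}\,\bar f(h^{-1}x^{-1}m),\]
which proves the first formula.

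For the second, let $x,t\in G$ and put $n=x^{-1}m$. By (\ref{c1}) we have
$\overline{u_m(x,h)}\,u_m(xt,h)=u_n(t,h)$. Since the actions commute,
\begin{align*}
\int_H\kappa^m_f(x,h)\,\overline{\kappa^m_g(xt,h)}\,dh
&=\int_Hu_n(t,h)\,f(h^{-1}n)\,\overline{g(t^{-1}h^{-1}n)}\,dh\\
&=\Delta(t)^{1/2}\,(P\ip{f}{g})(n,t).
\end{align*}
Multiply by $\xi(xt)$ and integrate over $t$. The left side becomes
$(T^m_f(T^m_g)^*\xi)(x)$, and by (\ref{pi}) the right side becomes
$(\pi_m(P\ip{f}{g})\xi)(x)$.
\end{pf}

\begin{thm}[Abadie]\label{main}
For any two commuting free and proper actions $\lambda$, $\sigma$ of locally
compact groups $G$, $H$ on a locally compact Hausdorff space $M$, and any
cocycle $u$ as above, the algebras
$D^{\sigma,u}\subset\cM(C_0(M)\times_\lambda G)$ and
$D^{\lambda,u^*}\subset\cM(C_0(M)\times_\sigma H)$ are strong-Morita
equivalent.
\end{thm}
\begin{pf}
Let $X=\{T_f:f\in C_c(M)\}$. By Proposition \ref{fact}, $X^*$ is the
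corresponding space for the reversed data. Propositions \ref{span} and
\ref{fact}, applied to both sets of data, give
\[[XX^*]=\pi(D^{\sigma,u})\qquad\mbox{and}\qquad
[X^*X]=\pi'(D^{\lambda,u^*}).\]
The representations $\pi$ and $\pi'$ are faithful by Proposition \ref{faith},
so Lemma \ref{crit} finishes the proof.
\end{pf}

The argument also recovers the bimodule of \cite{ab}. Its module actions,
which the theorem did not require, can now be read off from the kernels.

\begin{clly}
The equivalence bimodule $Y=[XX^*X]$ is the completion of $C_c(M)$ for the
left inner product $P\ip{f}{g}$ and the right inner product
$P'\ip{\bar f}{\bar g}'$. An element $\Phi\in P(B)$ acts on $C_c(M)$ by
\[(\Phi\cdot f)(m)=\int_G\Delta(t)^{1/2}\Phi(m,t)f(t^{-1}m)\,dt,\]
and $\Psi\in P'(B')$ acts by $f\cdot\Psi=\overline{\Psi^*\cdot\bar f}$.
\end{clly}
\begin{pf}
Invariance of $\Phi$ means that
$\overline{u_n(t,h)}\,\Phi(n,t)=\Phi(h^{-1}n,t)$. Together with (\ref{c1})
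this gives
\[\int_G\Delta(t)^{1/2}\Phi(x^{-1}m,t)\,\kappa_f^m(xt,h)\,dt
=\kappa^m_{\Phi\cdot f}(x,h),\]
that is, $\pi(\Phi)T_f=T_{\Phi\cdot f}$. Hence $Y\subset[X]$. Conversely
$T_f=\lim_j(T_fT_f^*)^{1/j}T_f$ lies in $Y$. The inner products are given by
Proposition \ref{fact}, and the right action is found by taking adjoints.
\end{pf}

\section{The case of quantum Heisenberg manifolds.}

We close with the example that motivated the theorem. Here the groups are
discrete, so the operators $T_f^m$ are matrices.

Fix a positive integer $c$ and real numbers $\mu$, $\nu$, into which Planck's
constant is absorbed, and write $e(r)=\exp(2\pi ir)$. Let $G=H=\mathbb Z$ act
on $M=\mathbb R\times\mathbb R/\mathbb Z$ by
\[\lambda_p(s,t)=(s+2p\mu,\,t+2p\nu),\qquad\sigma_k(s,t)=(s-k,\,t),\]
and take $u_{(s,t)}(p,k)=e(ckp(t-p\nu))$. Then $D^{\sigma,u}$ is the quantum
Heisenberg manifold $D^c_{\mu\nu}$ (\cite[Theorem 5.4]{rfhm}; see
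\cite[Section 3]{ab}), and $D^{\lambda,u^*}$ is the algebra called
$E^c_{\mu\nu}$ in \cite{ab}.

When $\mu\neq0$ both actions are free and proper. The operator $T_f^{(s,t)}$
on $\ell^2(\mathbb Z)$ has matrix entries
\[e(-ckp(t-p\nu))\;f(s+k-2p\mu,\;t-2p\nu),\qquad p,k\in\mathbb Z.\]
By Section 2, the products $T_fT_g^*$ span a dense subspace of a faithful copy
of $D^c_{\mu\nu}$, and the products $T_f^*T_g$ do the same for $E^c_{\mu\nu}$.
The resulting equivalence is the one from which the computation of K-groups in
\cite[Section 3]{ab} starts; we do not repeat that computation.

\end{document}
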